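\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithmic,algorithm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\xt}{\widetilde{x}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\dist}{dist}

\title{\bf Signal Space Recovery with Crude Projections, or None}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Many signals are sparse only in a redundant dictionary $D$. Signal Space CoSaMP recovers such signals from compressive measurements, provided that the $D$-RIP constant is small and that accurate projections onto the sparse signals are available. In this paper we analyze a variant that prunes its support less often. It converges linearly for every isometry constant below one and for all head and tail approximation factors $c_H>0$ and $c_T<\infty$, at the price of a higher order in the $D$-RIP. For $k$-sparse signals in a dictionary of $d$ atoms, $O((c_T/c_H)^2k\log(ed/k))$ random measurements suffice, and we prove a matching lower bound for decoders that access the dictionary through the projections. For the overcomplete DFT we remove the assumption on projections entirely. A polynomial-time algorithm stably recovers every sum of $k$ complex exponentials of length $n$, with no separation between frequencies, from $O(k\log(en/k))$ subgaussian measurements or from $O(k\log^4 n)$ time samples.
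\end{abstract}

\section{Introduction}

\subsection{Overview}

In compressive sensing one observes $y=Ax+e$, where $A$ is an $m\times n$ matrix with $m\ll n$ and $e$ is noise, and one exploits the structure of $x\in\C^n$ to estimate it. Here the structure is that $x$ is \emph{$k$-sparse in $D$}, that is, a combination of at most $k$ columns of an $n\times d$ dictionary $D$. If these columns are strongly correlated, the coefficients of $x$ cannot be found stably. The signal itself may still be within reach.

Davenport, Needell and Wakin~\cite{DNW} designed Signal Space CoSaMP, an adaptation of CoSaMP~\cite{NT}, for this purpose. It calls a subroutine that approximately projects onto the sparse signals, with accuracy parameters $\epsilon_1$ and $\epsilon_2$. Their main theorem~\cite[Theorem 2.1]{DNW} says that, apart from a noise term, each iteration multiplies the error by at most
\begin{equation}\label{eq:old}
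\big((2+\epsilon_1)\delta_{4k}+\epsilon_1\big)(2+\epsilon_2)\sqrt{\frac{1+\delta_{4k}}{1-\delta_{4k}}},
\end{equation}
where $\delta_{4k}$ is the $D$-RIP constant of $A$. This is below one only if $\delta_{4k}<1/4$ and $\epsilon_1(2+\epsilon_2)<1$. Two questions follow. How many measurements does an inaccurate subroutine really cost? And what can be done for the overcomplete DFT, the main example in~\cite{DNW}, where no such subroutine was found and every method tested had difficulty with a mixture of clustered and separated frequencies?

We answer these questions with three results.
\begin{itemize}
\item If the greedy step is repeated $t$ times between prunings, the factor~\eqref{eq:old} can be replaced by
\[
\frac{1}{\sqrt{t+1}}\cdot\frac{2+\epsilon_2}{1-\epsilon_1}\sqrt{\frac{1+\delta}{1-\delta}},\qquad \delta=\delta_{2k(t+1)}.
\]
Thus any $\epsilon_1<1$, $\epsilon_2<\infty$ and $\delta<1$ can be accommodated. The subroutine need only satisfy the weaker head and tail conditions (Theorem~\ref{thm:main}).
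\item The resulting number of measurements is quadratic in the ratio of the tail and head factors. Up to an absolute constant, no decoder can do better with the same subroutines unless it calls them exponentially often (Theorem~\ref{thm:lower}).
\item For the overcomplete DFT, of any redundancy and with any sparsity pattern, both subroutines can be replaced by explicit linear algebra. The number of random measurements is then of the same order as for an orthonormal basis (Theorem~\ref{thm:dft} and Corollary~\ref{cor:dft}).
\end{itemize}

\subsection{Related Work}

Giryes and Needell~\cite{GN} relaxed the assumption of~\cite{DNW} to a head condition and a tail condition, with factors $c_H\le1\le c_T$ (see Section~\ref{sec:req}). Their theorem needs a small isometry constant and $(1+c_T)^2(1-c_H^2)<1$. The latter restriction also appears in~\cite{FGJR}.

The strongest general results we know of are due to Hegde, Indyk and Schmidt~\cite{HIS15,HIS16}, and they are the closest to Theorem~\ref{thm:main}. These authors already handle arbitrary constant factors, by calling the head subroutine repeatedly to ``boost'' $c_H$ toward one, which also raises the order of the RIP. Their contraction factor is $(1+c_T)(\delta+\sqrt{1-\eta_0^2})$ with $\eta_0=c_H(1-\delta)-\delta$. Even when $c_H=1$ it requires $\delta=O(c_T^{-2})$. The usual estimate for random matrices then gives a measurement count proportional to $c_T^4$ times the number of boosting rounds. Our count is proportional to $(c_T/c_H)^2$ in total, and we show that this is optimal. For $D=I$, trading a higher RIP order for a larger constant is familiar from~\cite{Zhang,JTK}. The recursion behind our factor $1/\sqrt{t+1}$ is adapted from the analysis of the orthogonal greedy algorithm~\cite{DT,BCDD}.

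For sums of $k$ exponentials, $O(k\log n)$ Gaussian measurements suffice when the frequencies are separated~\cite{HS}. Without separation, Cai, Qu, Xu and Ye~\cite{CQXY} use $O(k\log^2n)$ Gaussian measurements with nonuniformly scaled columns. The recent nonconvex methods of Wu, Cai, Xu and Yang~\cite{Wu1,Wu2} are faster, but need a further factor of $\log k$ times a squared condition number. With time samples, Hankel matrix completion~\cite{CC} relies on incoherence. The gap-free interpolation algorithms that began with~\cite{CKPS} have recently reached $\widetilde O(k^2)$ samples; see~\cite{CCSW} and the bound of Cai, Chen and Shao reported in~\cite{RZ}. They work in continuous time and run in time sublinear in the bandwidth, whereas our $\widetilde O(k)$ bound is for discrete signals and uses time polynomial in $n$. Ostrovskii~\cite{Ost} treats gap-free denoising when all samples are observed.

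Our pruning step for exponentials is a weighted form of Cadzow's truncate-and-average step~\cite{Cadzow}; weighted forms of it are studied in~\cite{ZG}. The estimate on which it rests, Lemma~\ref{lem:disc}, is an explicit finite-length relative of the theory of trace class Hankel operators~\cite{Peller,CR} and of Pekarskii's inequalities for rational functions~\cite{Pek}. The sampling density in Corollary~\ref{cor:dft} is a discrete analogue of that of Chen and Price~\cite{CP}.

\subsection{Requirements}\label{sec:req}

We write $\norm{\cdot}$ for the Euclidean or operator norm, $\norm{\cdot}_F$ and $\norm{\cdot}_*$ for the Frobenius and nuclear norms, and $\ip{g}{v}=g^*v$. For an index set $\Lambda$, the span of the corresponding columns of $D$ is $\cR(D_\Lambda)$, and $\cP_\Lambda$ is the orthogonal projection onto it. We assume $1\le k\le\min(n,d)$. The letter $K$ denotes a constant depending at most on the subgaussian distribution in use.

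The matrix $A$ has the \emph{$D$-RIP of order $p$} with constant $\delta<1$~\cite{CENR} if
\[
(1-\delta)\norm{u}^2\le\norm{Au}^2\le(1+\delta)\norm{u}^2\quad\text{whenever $u$ is $p$-sparse in $D$}.
\]

\begin{lemma}[{\cite{CENR}; \cite[Corollary 3.1]{DW}}]\label{lem:random}
Fix $D$ and $p\le d$. Let $\sqrt m\,A$ have i.i.d.\ subgaussian entries of mean zero and variance one. If $m\ge Kp\log(ed/p)$, then with probability at least $1-2e^{-m/K}$ the $D$-RIP of order $p$ holds with constant $1/2$.
\end{lemma}

\noindent Orders above $d$ impose the same condition as order $d$.

In Section~\ref{sec:alg} we assume that we have a \emph{head rule} $\cS_H$, returning at most $2k$ indices, and a \emph{tail rule} $\cS_T$, returning at most $k$ indices, such that for all $z\in\C^n$
\begin{equation}\label{eq:headtail}
\norm{\cP_{\cS_H(z)}z}\ge c_H\max_{|\Lambda|\le2k}\norm{\cP_\Lambda z},
\qquad
\norm{z-\cP_{\cS_T(z)}z}\le c_T\min_{|\Lambda|\le k}\norm{z-\cP_\Lambda z}.
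\end{equation}
The assumption in~\cite{DNW} is that, at sparsity levels $k$ and $2k$, the computed projection of $z$ lies within $\min(\epsilon_1\norm{z_{\rm opt}},\epsilon_2\norm{z-z_{\rm opt}})$ of the optimal projection $z_{\rm opt}$. By the triangle inequality this implies~\eqref{eq:headtail} with $c_H=1-\epsilon_1$ and $c_T=1+\epsilon_2$. We set
\[
\gamma=\frac{1+c_T}{c_H}.
\]

\section{Algorithm and Recovery Guarantees}\label{sec:alg}

Our method is Algorithm~\ref{alg:main}. With $t=1$ it is Signal Space CoSaMP. It needs no estimate of $\norm{x}$ or $\norm{e}$.

\begin{algorithm}[t]
\caption{Signal Space CoSaMP with delayed pruning}\label{alg:main}
\begin{algorithmic}
\STATE \textbf{input:} $A$, $y$, rules $\cS_H$ and $\cS_T$, number of rounds $t\ge1$
\STATE \textbf{initialize:} $x^0=\xt^0=0$, $\Gamma=\emptyset$
\FOR{$\ell=0,1,2,\dots$}
\STATE $T=\Gamma$, \quad $r=y-Ax^\ell$
\FOR{$j=1,\dots,t$}
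\STATE \textbf{identify:} $\Omega=\cS_H(A^*r)$
\STATE \textbf{merge:} $T=T\cup\Omega$
\STATE \textbf{update:} $\xt^{\ell+1}\in\argmin\{\norm{y-Az}:z\in x^\ell+\cR(D_T)\}$, \quad $r=y-A\xt^{\ell+1}$
\ENDFOR
\STATE \textbf{prune:} $\Gamma=\cS_T(\xt^{\ell+1})$, \quad $x^{\ell+1}=\cP_\Gamma\xt^{\ell+1}$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\subsection{A Bound for Sparse Signals}

\begin{thm}\label{thm:main}
Let $x$ be $k$-sparse in an arbitrary dictionary $D$, and let $y=Ax+e$. Assume~\eqref{eq:headtail}, and let $A$ have the $D$-RIP of order $2k(t+1)$ with constant $\delta<1$. Then the iterates of Algorithm~\ref{alg:main} obey
\[
\norm{x-x^{\ell+1}}\le C_1\norm{x-x^\ell}+C_2\norm{e},
\qquad
C_1=\frac{\gamma}{\sqrt{t+1}}\sqrt{\frac{1+\delta}{1-\delta}},
\quad
C_2=\frac{2(1+c_T)}{\sqrt{1-\delta}}.
\]
\end{thm}

The proof is in Appendix~\ref{app:main}. Note that $C_2$ does not depend on $c_H$. Under the stronger assumption of~\cite{DNW}, their bound also remains valid for every $t$, with $\delta$ in place of $\delta_{4k}$: their argument bounds the residual after the first round, and later rounds cannot increase it.

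Choosing $t$ so that $C_1\le1/2$, summing a geometric series, and applying Lemma~\ref{lem:random} gives the following.

\begin{cor}\label{cor:main}
In Theorem~\ref{thm:main}, if $t+1\ge4\gamma^2(1+\delta)/(1-\delta)$, then
\[
\norm{x-x^\ell}\le2^{-\ell}\norm{x}+2C_2\norm{e}.
\]
In particular, let $t=\lceil12\gamma^2\rceil$ and let $A$ be subgaussian with $m\ge K(c_T/c_H)^2\,k\log(ed/k)$ rows. With probability at least $1-2e^{-m/K}$, the bound holds with $\delta=1/2$ for all $k$-sparse $x$ and all $e$ at once.
\end{cor}

\subsection{A Matching Lower Bound}

Call a decoder \emph{black-box} if it is given $A$ and $y$ and obtains information about $D$ only by submitting vectors to $\cS_H$ or $\cS_T$, each call revealing the selected columns. It may be adaptive and randomized, may know the distribution of $D$, and may compute without limit. Algorithm~\ref{alg:main} and the algorithms of~\cite{DNW,GN,HIS16} are of this kind.

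\begin{thm}\label{thm:lower}
Let $k\ge1$, $0<c_H\le1/16$ and $c_T\ge64$. For infinitely many $d$ there is a random dictionary $D$ with $d$ columns, with rules satisfying~\eqref{eq:headtail} and a distinguished column $x$, for which the following holds. Put
\[
M=2^{-19}(c_T/c_H)^2\,k\log d.
\]
Let $A$ be independent of $D$ and have at most $M$ rows. If a black-box decoder receives $y=Ax$ and makes at most $e^M-1$ calls, then with probability at least $0.99$ its output satisfies $\norm{x-\widehat x}\ge3\norm{x}/c_T>0$.
\end{thm}

The proof is in Appendix~\ref{app:lower}. In this range of factors, the count in Corollary~\ref{cor:main} is therefore optimal as a statement about all dictionaries, even without noise. The theorem concerns the conditions~\eqref{eq:headtail}. We make no claim of optimality under the stronger assumption of~\cite{DNW}.

\subsection{A Discussion of Signals That Are Not Sparse}\label{sec:arbitrary}

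Let $x$ be arbitrary, and let $x_k$ be a best $k$-sparse approximation to it. Treating $A(x-x_k)$ as noise in Corollary~\ref{cor:main}, as is done in~\cite{DNW}, gives
\[
\norm{x-x^\ell}\le2^{-\ell}\norm{x}+\norm{x-x_k}+2C_2\big(\norm{e}+\norm{A(x-x_k)}\big).
\]
All random matrices in this paper satisfy $\mathbb E\norm{Au}^2=\norm{u}^2$. For each fixed $x$, Markov's inequality gives $\norm{A(x-x_k)}\le10\norm{x-x_k}$ with probability at least $0.99$. The limiting error is then at most a constant times $c_T(\norm{e}+\norm{x-x_k})$.

\section{The Overcomplete DFT Dictionary}\label{sec:dft}

We now drop assumption~\eqref{eq:headtail}. Index the entries of a signal by $s=0,\dots,n-1$, and put $n_1=\lfloor(n+1)/2\rfloor$ and $n_2=n+1-n_1$. Define
\[
\cX_k=\big\{x\in\C^n:\ \operatorname{rank}\,(x_{j+l})_{0\le j<n_1,\,0\le l<n_2}\le k\big\}.
\]
Each exponential $(\zeta^s)_s$ with $\zeta\in\C$ has a Hankel matrix of rank one. Hence $\cX_k$ contains every signal that is $k$-sparse in an overcomplete DFT, and also every sum of $k$ off-grid or damped exponentials.

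\subsection{Explicit Identification and Pruning}

The proof of Theorem~\ref{thm:main} uses the two rules mainly to ensure that the error left after pruning is detected by the identification step. This can be arranged without projecting onto the model.

For identification we use an auxiliary dictionary. For $|\zeta|\le1$ let
\[
\varphi_\zeta=\frac{(\zeta^s)_{s=0}^{n-1}}{\rho(|\zeta|)},\qquad \rho(r)=\Big(\sum_{s=0}^{n-1}r^{2s}\Big)^{1/2},
\]
with $0^0=1$, and let $J$ be time reversal, $(Jz)_s=z_{n-1-s}$. Put $q=\lceil\log_2n\rceil+2$, $r_j=1-2^{-j}$ for $0\le j<q$, and $r_q=1$. Let $\Psi$ have the unit columns $\varphi_\zeta$ and $J\varphi_\zeta$, where $\zeta$ runs over the nodes
\[
r_j\exp(2\pi i\,l/2^{j+5}),\qquad 0\le j\le q,\quad0\le l<2^{j+5}.
\]
There are fewer than $1024n$ columns, and each belongs to $\cX_1$.

For pruning, let $w_j=\big(4^{-j}\binom{2j}{j}\big)^{1/2}$, $\nu_s=\min(s+1,n-s)$ and $\chi_s=1-\nu_s/(n+1)$. Define linear maps $\cH:\C^n\to\C^{n_1\times n_2}$ and $\cL:\C^{n_1\times n_2}\to\C^n$ by
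\[
(\cH z)_{jl}=w_jw_l\,z_{j+l},\qquad
(\cL X)_s=\frac{\chi_s}{s+1}\sum_{j+l=s}\frac{X_{jl}}{w_jw_l}.
\]
With $[X]_k$ denoting a truncated SVD of rank at most $k$, set
\[
\cT(z)=\cL[\cH z]_k+J\cL[\cH Jz]_k.
\]
The \emph{explicit version} of Algorithm~\ref{alg:main} uses the dictionary $\Psi$ and the following two steps.
\begin{itemize}
\item \textbf{identify:} $\Omega$ is the index of one largest entry, in modulus, of $\Psi^*A^*r$.
\item \textbf{prune:} $x^{\ell+1}=\cT(\xt^{\ell+1})$ and $\Gamma=\emptyset$.
\end{itemize}
An iteration consists of $t$ scans of $O(n)$ columns, $t$ least-squares problems and two SVDs. Its cost does not depend on the redundancy of the DFT.

\subsection{A Bound for Sums of Exponentials}

\begin{thm}\label{thm:dft}
Let $x\in\cX_k$ and $y=Ax+e$, and let $A$ have the $\Psi$-RIP of order $2t$ with constant $\delta<1$. Then the explicit version of Algorithm~\ref{alg:main} satisfies
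\[
\norm{x-\xt^{\ell+1}}\le366\sqrt{\frac{k}{(1-\delta)(t+1)}}\;\norm{x-\xt^\ell}+\frac{2\norm{e}}{\sqrt{1-\delta}}.
\]
\end{thm}

\begin{cor}\label{cor:dft}
Take $t=2^{21}k$, and draw $A$ in either of the following ways.
\begin{itemize}
\item[(a)] $A$ is subgaussian as in Lemma~\ref{lem:random}, with $m\ge Kk\log(en/k)$.
\item[(b)] Times $s_1,\dots,s_m$ are drawn independently with probabilities $\pi_s$ proportional to $1/\nu_s$, the measurements are $(Az)_j=z_{s_j}/\sqrt{m\pi_{s_j}}$, and $m\ge Kk\log^4(en)$.
\end{itemize}
With probability at least $1-2e^{-m/K}$ in case (a), and at least $1-1/n$ in case (b),
\[
\norm{x-\xt^\ell}\le2^{-\ell}\norm{x}+6\norm{e}\qquad\text{for all $x\in\cX_k$, all $e$ and all $\ell$}.
\]
\end{cor}

Both results are proved in Appendix~\ref{app:dft}. The count in (a) has the order that is already necessary for stable recovery of $k$-sparse signals in the orthonormal DFT basis~\cite[Chapter 10]{FR}. Signals outside $\cX_k$ are handled as in Section~\ref{sec:arbitrary}.

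Some limitations should be stated. The isometry hypothesis in Theorem~\ref{thm:dft} refers to $\Psi$, and we do not know whether the $D$-RIP of order $O(k)$ for the DFT alone is enough. The estimate $\xt^\ell$ need not be $k$-sparse, so we bypass the problem of computing near-optimal projections and leave that problem open. Finally, the constants are large, and we make no claim about practical performance.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Given a rule $\cS$ that assigns an index set to each vector, we say that $v$ is \emph{$R$-dominated} by $\cS$ if
\[
|\ip{g}{v}|\le R\,\norm{\cP_{\cS(g)}g}\quad\text{for all }g\in\C^n.
\]
The theorem rests on four lemmas. We state them, combine them, and then prove them. The second is stated generally because it is used again in Appendix~\ref{app:dft}.

\begin{lemma}[Identify]\label{lem:identify}
The error $v=x-x^\ell$ is $(\norm{v}/c_H)$-dominated by $\cS_H$.
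\end{lemma}

\begin{lemma}[Pursue]\label{lem:pursue}
Let $v$ be $R$-dominated by $\cS$. Let $B$ be a matrix and $\beta>0$ a number with $\norm{B\cP_{\cS(g)}}\le\beta$ for all $g$, and put $f=Bv+e$. Start from $r_0=f$ and any index set $T_0$. Let $T_{j+1}=T_j\cup\cS(B^*r_j)$, and let $r_{j+1}$ be the component of $f$ orthogonal to $\cR(BD_{T_{j+1}})$. Then
\[
\norm{r_t}\le\norm{e}+\frac{\beta R}{\sqrt{t+1}}.
\]
\end{lemma}

\begin{lemma}[Update]\label{lem:update}
$\sqrt{1-\delta}\,\norm{x-\xt^{\ell+1}}\le\norm{y-A\xt^{\ell+1}}+\norm{e}$.
\end{lemma}

\begin{lemma}[Prune]\label{lem:prune}
$\norm{x-x^{\ell+1}}\le(1+c_T)\norm{x-\xt^{\ell+1}}$.
\end{lemma}

The inner loop of Algorithm~\ref{alg:main} is the process of Lemma~\ref{lem:pursue} with $B=A$, $v=x-x^\ell$, $T_0=\Gamma$ and $\beta=\sqrt{1+\delta}$. Its final residual is $r_t=y-A\xt^{\ell+1}$. The four lemmas therefore give
\[
\norm{x-x^{\ell+1}}\le\frac{1+c_T}{\sqrt{1-\delta}}\big(\norm{r_t}+\norm{e}\big)
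\le\frac{1+c_T}{\sqrt{1-\delta}}\left(\frac{\sqrt{1+\delta}}{c_H\sqrt{t+1}}\,\norm{x-x^\ell}+2\norm{e}\right),
\]
which is Theorem~\ref{thm:main}.

\subsection{Proof of Lemma~\ref{lem:identify}}

Both $x$ and $x^\ell$ are $k$-sparse, so $v\in\cR(D_\Lambda)$ for some $|\Lambda|\le2k$. Then $|\ip{g}{v}|\le\norm{\cP_\Lambda g}\norm{v}$, and the head condition gives $\norm{\cP_\Lambda g}\le\norm{\cP_{\cS_H(g)}g}/c_H$.

\subsection{Proof of Lemma~\ref{lem:pursue}}

Write $\sigma_j=\norm{r_j}$ and $u_j=\cP_{\cS(B^*r_j)}B^*r_j$. For every $j\ge0$ we have $\ip{r_j}{f}=\sigma_j^2$. Domination gives
\begin{equation}\label{eq:corr}
\sigma_j^2=\ip{B^*r_j}{v}+\ip{r_j}{e}\le R\norm{u_j}+\sigma_j\norm{e}.
\end{equation}
Both $f-r_j$ and $Bu_j$ lie in $\cR(BD_{T_{j+1}})$. Also $\ip{r_j}{Bu_j}=\norm{u_j}^2$ and $\norm{Bu_j}\le\beta\norm{u_j}$. Hence
\begin{equation}\label{eq:decrease}
\sigma_{j+1}^2\le\norm{r_j-\beta^{-2}Bu_j}^2\le\sigma_j^2-\beta^{-2}\norm{u_j}^2.
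\end{equation}
We may assume $\sigma_t>\norm{e}$, which forces $R>0$ by~\eqref{eq:corr}. Since $\sigma_j$ is nonincreasing, the numbers $a_j=(\sigma_j-\norm{e})/(\beta R)$ are positive for $j\le t$. By~\eqref{eq:corr}, $\norm{u_j}\ge\beta\sigma_ja_j$. Then~\eqref{eq:decrease} yields $\sigma_{j+1}^2\le\sigma_j^2(1-a_j^2)$, and in particular $a_j\le1$. It follows that
\[
\sigma_{j+1}-\norm{e}\le\sqrt{1-a_j^2}\;\big(\sigma_j-\norm{e}\big).
\]
For $j<t$ this gives $a_{j+1}^{-2}\ge a_j^{-2}(1-a_j^2)^{-1}\ge a_j^{-2}+1$. As $a_0\le1$, we obtain $a_t^{-2}\ge t+1$.

\subsection{Proof of Lemma~\ref{lem:update}}

After $t$ rounds $|T|\le k+2kt$. Since $x^\ell\in\cR(D_T)$, also $\xt^{\ell+1}\in\cR(D_T)$, so $x-\xt^{\ell+1}$ is $2k(t+1)$-sparse. Apply the $D$-RIP and the identity $A(x-\xt^{\ell+1})=y-A\xt^{\ell+1}-e$.

\subsection{Proof of Lemma~\ref{lem:prune}}

Because $x$ is $k$-sparse, the tail condition gives $\norm{\xt^{\ell+1}-x^{\ell+1}}\le c_T\norm{\xt^{\ell+1}-x}$. The triangle inequality finishes the proof, as in~\cite{DNW}.

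\section{Proof of Theorem~\ref{thm:lower}}\label{app:lower}

We build a dictionary in which every column except $x$ is deterministic, and we show that the rules can answer all calls without revealing $x$.

Let $N=\lceil k(c_T/c_H)^2\rceil\ge2^{20}k$. Take any integer $b\ge\log N$, put $n=Nb$, and split the coordinates into $N$ blocks of length $b$. On the unit sphere of each block choose a maximal set of points with pairwise distances greater than one. By comparing volumes in $\mathbb R^{2b}$, it has at most $9^b$ points, and we repeat points to reach exactly $9^b$. These are the \emph{public} columns. Let $x_0$ be the sum of $8k$ public columns from distinct blocks, divided by $\sqrt{8k}$. The last column of $D$ is
\[
x=x_0+\eta g,\qquad \eta=8/c_T\le1/8,
\]
where $g$ has independent circular complex Gaussian entries of variance $1/n$. Thus $d=N9^b+1$, so $\log d\le4b$ and $M\le2^{-17}n$.

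The \emph{public answer} to a call is an optimal support among the public columns, with ties broken in a fixed way. Each rule returns the public answer if it satisfies the corresponding inequality in~\eqref{eq:headtail} for $D$. Otherwise it returns an optimal support in $D$. So~\eqref{eq:headtail} always holds.

Call a vector $z$ \emph{uninformative} if, for every set $\Lambda$ of at most $k$ public columns, the projection of $g$ onto
\[
V(z,\Lambda)=\operatorname{span}(z,x_0)+\cR(D_\Lambda)
\]
has norm at most $1/64$.

\begin{lemma}[Conceal]\label{lem:conceal}
Suppose that $3/4\le\norm{g}\le2$ and that $z$ is uninformative. Then both rules return the public answer at $z$, and $\norm{x-z}\ge3\norm{x}/c_T>0$.
\end{lemma}

\begin{lemma}[Simulate]\label{lem:simulate}
Run the decoder on $y=Ax$, giving the public answer to every call. With probability at least $0.99$, we have $3/4\le\norm{g}\le2$, and the output and all submitted vectors are uninformative.
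\end{lemma}

On the event in Lemma~\ref{lem:simulate}, Lemma~\ref{lem:conceal} and induction on the calls show that the true run coincides with the simulated run. Applying Lemma~\ref{lem:conceal} to the output proves Theorem~\ref{thm:lower}.

\subsection{Proof of Lemma~\ref{lem:conceal}}

The hypotheses give $3/4\le\norm{x}\le5/4$, $|\ip{g}{z}|\le\norm{z}/64$, and $\dist(g,V(z,\Lambda))\ge1/2$ for public $|\Lambda|\le k$. Hence, for such $\Lambda$ and all $\lambda\in\C$ and $u\in\cR(D_\Lambda)$,
\begin{equation}\label{eq:far}
\norm{z-\lambda x-u}\ge|\lambda|\eta/2=4|\lambda|/c_T.
\end{equation}
Taking $\lambda=1$ and $u=0$ gives $\norm{x-z}\ge4/c_T\ge3\norm{x}/c_T$.

For the tail rule, \eqref{eq:far} gives
\[
\norm{z-u}\le\norm{z-\lambda x-u}+\tfrac54|\lambda|\le\big(1+\tfrac5{16}c_T\big)\norm{z-\lambda x-u}\le c_T\norm{z-\lambda x-u}.
\]
So the best public approximation is within a factor $c_T$ of the best approximation in $D$.

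For the head rule, let $h$ be the maximum of $\norm{\cP_\Lambda z}$ over public $|\Lambda|\le2k$. By maximality of the chosen points, every unit vector in a block has inner product of modulus at least $1/2$ with some public column. Using one column in each of the $2k$ blocks where $z$ has the most energy, we get
\[
h\ge\frac12\sqrt{\frac{2k}{N}}\,\norm{z}\ge\frac{c_H}{2c_T}\norm{z}.
\]
The vector $x_0$ is a sum of four public $2k$-sparse vectors of norm $1/2$, so $|\ip{x_0}{z}|\le2h$. A public set $\Lambda$ of size at most $2k$ misses at least $6k$ of the blocks of $x_0$. Therefore $\dist(x,\cR(D_\Lambda))\ge\sqrt3/2-1/4>1/2$. If $\lambda x+u$ is a unit vector with $u\in\cR(D_\Lambda)$, it follows that $|\lambda|\le2$ and $\norm{u}\le4$. Consequently
\[
|\ip{\lambda x+u}{z}|\le2\Big(2h+\frac{\eta\norm{z}}{64}\Big)+4h=8h+\frac{\norm{z}}{4c_T}\le\frac{h}{2c_H}+\frac{h}{2c_H}.
\]
No support of size at most $2k$ in $D$ captures more than $h/c_H$, so the public answer satisfies the head condition.

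\subsection{Proof of Lemma~\ref{lem:simulate}}

If $\xi$ is a centered circular complex Gaussian vector whose covariance has rank at most $p$ and norm at most $1/n$, then $\mathbb E\exp(n\norm{\xi}^2/2)\le2^p$. Hence
\begin{equation}\label{eq:gauss}
\mathbb P\big(\norm{\xi}>2^{-7}\big)\le2^p\exp(-2^{-15}n).
\end{equation}
Condition on $A$ and on the randomness of the decoder. Write $g=g_1+g_2$ with $g_1\perp\ker A$ and $g_2\in\ker A$. These two parts are independent. Since $m\le2^{-17}n$ and $n\ge2^{20}$, inequality~\eqref{eq:gauss} shows that $\norm{g_1}\le2^{-7}$ except with probability at most $e^{-16}$.

The simulated run depends on $g$ only through $y=Ax_0+\eta Ag_1$. Conditioning on $g_1$ therefore fixes the submitted vectors and the output. These give at most $e^Md^k$ subspaces $V(z,\Lambda)$, each of dimension at most $k+2$. We have $2^{k+2}d^k\le e^{7kb}\le\exp(2^{-17}n)$. By~\eqref{eq:gauss} and a union bound, the projections of $g_2$ onto all these subspaces have norm at most $2^{-7}$, except with probability at most $\exp(-2^{-16}n)\le e^{-16}$. On both events together, the projections of $g$ have norm at most $1/64$.

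Finally, $\norm{g}^2$ has mean $1$ and variance $1/n$. By Chebyshev's inequality, $3/4\le\norm{g}\le2$ except with probability at most $6/n$. The three failure probabilities sum to less than $0.01$.

\section{Proof of Theorem~\ref{thm:dft}}\label{app:dft}

In this appendix the dictionary is $\Psi$, and $\cS$ selects one column of largest correlation, so that $\norm{\cP_{\cS(g)}g}=\norm{\Psi^*g}_\infty$. We need three lemmas.

\begin{lemma}[Lift]\label{lem:lift}
For all $z\in\C^n$ we have $\norm{\cH z}_F\le\norm{z}$ and $z=\cL\cH z+J\cL\cH Jz$. If $x\in\cX_k$, then $\cH x$ and $\cH Jx$ have rank at most $k$.
\end{lemma}

\begin{lemma}[Average]\label{lem:disc}
For all $g$ and $X$, $\ |\ip{g}{\cL X}|\le\frac{3\pi}{2}\norm{X}_*\sup_{|\zeta|\le1}|\ip{g}{\varphi_\zeta}|$.
\end{lemma}

\begin{lemma}[Discretize]\label{lem:net}
For all $g$, $\ \sup_{|\zeta|\le1}|\ip{g}{\varphi_\zeta}|\le4\norm{\Psi^*g}_\infty$.
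\end{lemma}

The columns of $\Psi$ are permuted by $J$, so the last two lemmas give
\begin{equation}\label{eq:nuclear}
|\ip{g}{\cL X+J\cL X'}|\le6\pi\big(\norm{X}_*+\norm{X'}_*\big)\norm{\Psi^*g}_\infty.
\end{equation}
Let $x\in\cX_k$ and $z\in\C^n$. By Lemma~\ref{lem:lift}, $x-\cT(z)=\cL X+J\cL X'$ with $X=\cH x-[\cH z]_k$ and $X'=\cH Jx-[\cH Jz]_k$. The matrix $X$ has rank at most $2k$. Since $[\cH z]_k$ is at least as close to $\cH z$ as $\cH x$ is, $\norm{X}_F\le2\norm{\cH(x-z)}_F\le2\norm{x-z}$. Thus $\norm{X}_*\le2\sqrt{2k}\,\norm{x-z}$, and the same holds for $X'$.

We have $x^\ell=\cT(\xt^\ell)$ for all $\ell\ge0$, and $24\sqrt2\,\pi<107$. So~\eqref{eq:nuclear} shows that $v=x-x^\ell$ is $R$-dominated by $\cS$ with
\[
R=107\sqrt k\,\norm{x-\xt^\ell}.
\]
The increment $u=\xt^{\ell+1}-x^\ell$ is $t$-sparse in $\Psi$, and $v-u=x-\xt^{\ell+1}$. Lemma~\ref{lem:pursue} with $B=A$ and $\beta=\sqrt2$ gives
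\begin{equation}\label{eq:fit}
\norm{A(v-u)}\le2\norm{e}+\frac{\sqrt2\,R}{\sqrt{t+1}}.
\end{equation}

The vector $v$ need not be sparse, so we approximate it before using the RIP. Put $\alpha=\sqrt{1-\delta}$, and let $B$ be $A$ stacked on top of $\alpha I$. Every column $\psi$ of $\Psi$ has $\norm{B\psi}^2\le2$. Lemma~\ref{lem:pursue}, with no noise and $T_0=\emptyset$, provides a $t$-sparse $v'$ with $\norm{B(v-v')}\le\sqrt2R/\sqrt{t+1}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:sparsify}
\alpha\norm{v-v'}+\norm{A(v-v')}\le\frac{2R}{\sqrt{t+1}}.
\end{equation}
Now $v'-u$ is $2t$-sparse. The $\Psi$-RIP, \eqref{eq:fit} and~\eqref{eq:sparsify} give
\begin{align*}
\alpha\norm{v-u}&\le\alpha\norm{v-v'}+\norm{A(v'-u)}\\
&\le\alpha\norm{v-v'}+\norm{A(v-v')}+\norm{A(v-u)}
\le\frac{(2+\sqrt2)R}{\sqrt{t+1}}+2\norm{e}.
\end{align*}
Since $107(2+\sqrt2)<366$, this proves Theorem~\ref{thm:dft}.

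\subsection{Proof of Lemma~\ref{lem:lift}}

Squaring the series $\sum_{j\ge0}w_j^2\tau^j=(1-\tau)^{-1/2}$ shows that $\sum_{j=0}^sw_j^2w_{s-j}^2=1$ for every $s$. The coefficient of $|z_s|^2$ in $\norm{\cH z}_F^2$ is a part of this sum, so $\norm{\cH z}_F\le\norm{z}$.

The antidiagonal $j+l=s$ of an $n_1\times n_2$ matrix has $\nu_s$ entries, and $\chi_s\nu_s=(s+1)(n-s)/(n+1)$. Hence
\[
(\cL\cH z)_s=\frac{n-s}{n+1}\,z_s,\qquad(J\cL\cH Jz)_s=\frac{s+1}{n+1}\,z_s,
\]
and these add up to $z_s$.

The Hankel matrix of $Jx$ is that of $x$ with its rows and columns reversed. Neither this reversal nor the scaling by the weights changes the rank.

\subsection{Proof of Lemma~\ref{lem:disc}}

Put $S=\sup_{|\zeta|\le1}|\ip{g}{\varphi_\zeta}|$ and $\Delta=\operatorname{diag}(\chi_s)$. We first show that
\begin{equation}\label{eq:window}
|\ip{g}{\Delta\varphi_\zeta}|\le\tfrac32S\qquad(|\zeta|\le1).
\end{equation}
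Let $E(\theta)=\big(\sum_{j<n_1}e^{-2\pi ij\theta}\big)\big(\sum_{l<n_2}e^{-2\pi il\theta}\big)$, so that $\nu_s=\int_0^1E(\theta)e^{2\pi is\theta}\,d\theta$. Then
\[
\Delta\varphi_\zeta=\varphi_\zeta-\frac1{n+1}\int_0^1E(\theta)\,\varphi_{\zeta e^{2\pi i\theta}}\,d\theta.
\]
By Cauchy--Schwarz and Parseval, $\int_0^1|E|\le\sqrt{n_1n_2}\le(n+1)/2$. This proves~\eqref{eq:window}.

By the SVD and linearity, it suffices to prove the lemma for $X=ab^{\mathsf T}$ with unit vectors $a$ and $b$. Define the polynomials
\[
F_a(\zeta)=\sum_{j<n_1}\frac{a_j}{w_j}\zeta^j,\qquad F_b(\zeta)=\sum_{l<n_2}\frac{b_l}{w_l}\zeta^l.
\]
Let $\mu$ be area measure on the unit disc, normalized to have mass one. The monomials are orthogonal in $L^2(\mu)$, and $\int|\zeta|^{2s}d\mu=1/(s+1)$. Comparing entries, we find
\[
\cL X=\int F_a(\bar\zeta)F_b(\bar\zeta)\,\rho(|\zeta|)\,\Delta\varphi_\zeta\,d\mu(\zeta).
\]
Since $\rho(r)\le(1-r^2)^{-1/2}$, integration in polar coordinates gives
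\[
\int|F_a(\bar\zeta)|^2\rho(|\zeta|)\,d\mu
\le\sum_j\frac{|a_j|^2}{w_j^2}\int_0^1\frac{\tau^j\,d\tau}{\sqrt{1-\tau}}
=\sum_j\frac{2|a_j|^2}{(2j+1)w_j^4}\le\pi.
\]
The equality uses the value $2/((2j+1)w_j^2)$ of the beta integral. The last step is Wallis's inequality $w_j^4\ge2/(\pi(2j+1))$. The same bound holds for $F_b$. Cauchy--Schwarz and~\eqref{eq:window} now give $|\ip{g}{\cL X}|\le\frac{3\pi}2S$.

\subsection{Proof of Lemma~\ref{lem:net}}

We first check that the radii of Section~\ref{sec:dft} satisfy $\rho(r_{j+1})\le2\rho(r_j)$ for $0\le j<q$. If $j+1<q$, this follows from $\rho(r)^2=(1-r^{2n})/(1-r^2)$ and $1-r_j^2\le2(1-r_{j+1}^2)$. If $j=q-1$, then $r_j\ge1-1/(2n)$. So $r_j^s\ge1/2$ for $s<n$, and $\rho(r_j)\ge\rho(1)/2$.

Let $G(\zeta)=\sum_s\bar g_s\zeta^s$, so that $\ip{g}{\varphi_\zeta}=G(\zeta)/\rho(|\zeta|)$. Let $S'$ be the maximum of $|G(\zeta)|/\rho(|\zeta|)$ over the circles $|\zeta|=r_j$, $0\le j\le q$. For $r_j\le|\zeta|\le r_{j+1}$ the maximum principle gives $|G(\zeta)|\le S'\rho(r_{j+1})\le2S'\rho(|\zeta|)$. The supremum in the lemma is therefore at most $2S'$.

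On the circle $|\zeta|=r_j$ we have
\[
|G'(\zeta)|\le2^{j+2}S'\rho(r_j).
\]
For $j<q$ this is Cauchy's estimate on a disc of radius $r_{j+1}-r_j\ge2^{-j-1}$. For $j=q$ it follows from Bernstein's inequality, because $\deg G<n\le2^q$. A point at which $S'$ is attained lies within arc length $\pi2^{-j-5}$ of a node on the same circle. At that node $|G|\ge(1-\pi/8)S'\rho(r_j)$. Hence $\norm{\Psi^*g}_\infty\ge S'/2$, and the lemma follows.

\subsection{Proof of Corollary~\ref{cor:dft}}

With $\delta=1/2$ and $t=2^{21}k$, the contraction factor in Theorem~\ref{thm:dft} is below $1/2$, and the noise terms sum to at most $4\sqrt2\norm{e}\le6\norm{e}$. It remains to verify the $\Psi$-RIP of order $2t$ with constant $1/2$. In case (a) this is Lemma~\ref{lem:random}, since $\Psi$ has $O(n)$ columns. For case (b) we use the following result.

\begin{prop}[{\cite[Theorem 1.1]{BDJR}}]\label{prop:bdjr}
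There are absolute constants $\kappa,c_0,c_1>0$ with the following property. Let $Y_1,\dots,Y_m$ be independent copies of a random vector $Y\in\C^d$ whose entries are bounded in modulus by $\sqrt Z$. Let $U\subseteq\{f\in\C^d:\norm{f}_1\le\sqrt p\}$ and $0<\varepsilon<\kappa$. If $m\ge c_0\varepsilon^{-2}Zp\log(ed)\log^2(Zp/\varepsilon)$, then with probability at least $1-2\exp(-\varepsilon^2m/(Zp))$,
\[
\sup_{f\in U}\Big|\frac1m\sum_{j=1}^m|\ip{Y_j}{f}|^2-\mathbb E|\ip{Y}{f}|^2\Big|\le c_1\varepsilon\Big(1+\sup_{f\in U}\mathbb E|\ip{Y}{f}|^2\Big).
\]
\end{prop}

Let $u$ be a unit vector that is $2t$-sparse in $\Psi$. Then $u\in\cX_{2t}$. By Lemma~\ref{lem:lift}, both $\cH u$ and $\cH Ju$ have nuclear norm at most $\sqrt{2t}$, and~\eqref{eq:nuclear} gives $|\ip{g}{u}|\le38\sqrt{2t}\,\norm{\Psi^*g}_\infty$ for all $g$. By the separation theorem for convex sets, $u=\Psi f$ for some $f$ with $\norm{f}_1\le38\sqrt{2t}$. We therefore take $p=2\cdot38^2t$ and
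\[
U=\{f:\norm{f}_1\le\sqrt p,\ \norm{\Psi f}=1\}.
\]

The entries of the unit vector $\varphi_\zeta$ are nonincreasing in modulus, so $|(\varphi_\zeta)_s|^2\le1/(s+1)$. Every column $\psi$ of $\Psi$ thus satisfies $|\psi_s|^2\le1/\nu_s=Z\pi_s$, where $Z=\sum_s1/\nu_s\le2\log(en)$. Let $Y^*$ be row $s$ of $\Psi$ divided by $\sqrt{\pi_s}$, with $s$ drawn according to the probabilities $\pi_s$. The entries of $Y$ are bounded by $\sqrt Z$. Moreover $\mathbb E|\ip{Y}{f}|^2=\norm{\Psi f}^2$, and the empirical mean in Proposition~\ref{prop:bdjr} equals $\norm{A\Psi f}^2$.

Choose $\varepsilon=\min(\kappa/2,1/(4c_1))$. Since $p=O(k)$, $k\le n$ and $\Psi$ has $O(n)$ columns, the condition on $m$ holds when $m\ge Kk\log^4(en)$. For large $K$ the failure probability is at most $1/n$. Outside the failure event, $|\norm{Au}^2-1|\le1/2$ for every unit vector $u$ that is $2t$-sparse in $\Psi$, as required.

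\end{document}
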